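\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\spr{\operatorname{spread}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\eps{\varepsilon}
\newcommand\whp{w.h.p.\spacefactor=1000}
\newcommand\Gnc{G_{n,c/n}}
\newcommand\Hnc{H_{n,c/n}}
\newcommand\Kn{\mathsf{K}_n}
\newcommand\step[2]{\medskip\noindent\emph{Step #1: #2}}

\begin{document}

\title{On the spread of the giant component: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{spread} of a connected graph is the largest variance that a
Lipschitz function can have at a uniformly random vertex. Addario-Berry,
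Janson and McDiarmid proved that for fixed $c>1$ the giant component of
$\Gnc$ has bounded spread with high probability, and that Lipschitz functions
on it have tails $e^{-\Omega(\sqrt x)}$. Their proof rests on a structure
theorem for the giant component. We give a short proof, by one breadth-first
search and one union bound, which needs nothing about the giant component
except its order. It improves the tail to $e^{-\Omega(x)}$, which is best
possible. We also deduce the corresponding results for small worlds, now over
any connected base graph, and for random edge-lengths.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A real function $f$ on the vertices of a graph $G$ is \emph{Lipschitz} if it
changes by at most $1$ along each edge. We give $V(G)$ the uniform
distribution, so that $f$ has a mean, a variance and at least one median.
Following Alon, Boppana and Spencer~\cite{ABS}, for connected $G$ we put
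\[
  \spr(G):=\max\{\Var(f): f \text{ is Lipschitz on } G\}.
\]

Let $\Hnc$ be the largest component of the binomial random graph $\Gnc$. We
write $v(G)$ for the order of $G$, and say that an event holds \whp{} if its
probability tends to $1$ as $n\to\infty$. By the theorem of Erd\H{o}s and
R\'enyi~\cite{ER} (see \cite[Theorem 5.4]{JLR}), for fixed $c>1$,
\begin{equation}\label{giant}
  v(\Hnc)/n\to\gamma \quad\text{in probability,}
\end{equation}
where $\gamma=\gamma(c)$ is the positive root of $1-e^{-c\gamma}=\gamma$.
Addario-Berry, Janson and McDiarmid~\cite{AJM} discovered that the spread of
$\Hnc$ is \whp{} bounded, although its diameter has order $\log n$. Our aim is
to prove this directly.

\subsection{Spread and expansion}

In a vertex expander the sets $\{f>x\}$ shrink geometrically once $x$ passes
the median, and so the spread is bounded. This does not apply to $\Hnc$, which
contains long induced paths and large pendant trees. The proof in~\cite{AJM}
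starts instead from the theorem of Benjamini, Kozma and Wormald~\cite{BKW} that
$\Hnc$ is a \emph{decorated expander}: an edge expander with small pieces
attached to it. It then locates the bulk of $f$ on the expander, passes from
edges to vertices by means of the degree sequence, and estimates the
contribution of the decorations.

Other approaches to expansion in the giant component are available.
Fountoulakis and Reed~\cite{FR} proved edge expansion for connected sets of at
least logarithmic size. Diskin and Krivelevich~\cite{DK} and Diskin, Kang,
Krivelevich and Markbreit~\cite{DKKM} obtained vertex expansion for large
connected sets, and for sets of linear size, in other percolated graphs.
Krivelevich~\cite{Kriv} gave a short proof that $\Hnc$ contains an expander of
linear order, and Ding, Lubetzky and Peres~\cite{DLP} described a contiguous
model for $\Hnc$. To bound the spread, however, one has to control level sets
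which may lie anywhere in the giant component, and which may be both small and
very far from connected.

\subsection{Our results}

In Section~\ref{Sgnc} we prove the main theorem of~\cite{AJM}, which is
Theorem~1.3 there.

\begin{theorem}\label{Tspread}
Let $c>1$ be fixed. Then \whp{} $\spr(\Hnc)\le C_1$, where $C_1$ depends only
on $c$.
\end{theorem}

\noindent
The full result in \cite[Theorem 3.1]{AJM} is a tail bound of the form
$2e^{-c_1\sqrt x}$ for all Lipschitz functions at once. We obtain the stronger
bound $2e^{-c_1x}$; see Theorem~\ref{Ttail}.

The idea is to ask for expansion only of \emph{balls} around sets of vertices.
A ball is determined by its radius and its set of centres, so there are few
balls with few centres, and a union bound shows that all the large ones expand.
On the other hand, in a connected graph any set is covered by a ball of radius
$2r$ in which at most one vertex in $r$ is a centre. These two facts give the
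theorem. The only results quoted in the proof are \eqref{giant} and Chernoff's
inequality.

The ingredients are familiar. The binomial description of a graph search goes
back to Martin-L\"of~\cite{ML} and Karp~\cite{Karp}, and covering by a maximal
separated set is a standard device in metric spaces. The closest counting
argument that we know is that of Krivelevich, Reichman and Samotij
\cite[Theorem 2]{KRS}, who prove edge expansion in randomly perturbed connected
graphs by encoding a set with one root in each of its components.

\smallskip
Two further theorems of~\cite{AJM}, Theorems 1.6 and 1.7, were proved by way of
decorated expanders, and we recover both with exponential tails. In
Section~\ref{Ssw} we consider small worlds. The base graph in~\cite{AJM} is a
cycle (or a path); here it is arbitrary.

\begin{theorem}\label{Tsw}
There is an absolute constant $C_2$ with the following property. If $c>0$ is
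fixed and $G_n$ is a deterministic connected graph on $[n]$ for each $n$, then
\whp{} $\spr(G_n\cup\Gnc)\le C_2\max\{1,c^{-2}\}$.
\end{theorem}

\noindent
This answers Problem~8.6 of~\cite{AJM}. For the cycle, the proof of
\cite[Proposition 6.2]{AJM} gives a lower bound of order $c^{-2}$ as $c\to0$,
so Problem~8.5 there also has a positive answer.

\smallskip
In Section~\ref{Slengths} each edge $uv$ has a length $\ell(uv)$, and the
Lipschitz condition in the definition of spread becomes
$|f(u)-f(v)|\le\ell(uv)$.

\begin{theorem}\label{Tlengths}
Give the edges of the complete graph $\Kn$ independent lengths, uniform on
$\{1,\dots,n\}$. Then \whp{} the spread is at most an absolute constant $C_3$.
\end{theorem}

We close with two questions in Section~\ref{Sproblems}. Logarithms are natural,
and $c_i$ and $C_i$ are positive constants independent of $n$. For a set $T$ of
vertices and an integer $k\ge0$, the \emph{ball} $B(T,k)$ consists of all
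vertices within distance $k$ of $T$.

\section{The giant component for fixed $c>1$}\label{Sgnc}

We shall prove the following tail inequality.

\begin{theorem}\label{Ttail}
Let $c>1$ be fixed and let $H=\Hnc$. There is $c_1=c_1(c)>0$ such that \whp{},
for all Lipschitz functions $f$ on $H$, all medians $m$ of $f$ and all $x\ge0$,
\begin{equation}\label{tail}
  |\{v:|f(v)-m|>x\}|<2e^{-c_1x}\,v(H).
\end{equation}
\end{theorem}

Theorem~\ref{Tspread} follows, since \eqref{tail} gives
\begin{equation}\label{var}
  \Var(f)\le\E(f-m)^2\le\int_0^\infty 4xe^{-c_1x}\,dx=4/c_1^2.
\end{equation}

Let $0<\beta<1$ and $K\ge1$. We say that a graph of order $n$ has
\emph{$(\beta,K)$-growth} if
\[
  |B(T,k+1)|\ge(1+1/K)\,|B(T,k)|
\]
for every nonempty vertex set $T$ and every integer $k\ge0$ such that
\begin{equation}\label{range}
  K|T|\log(en/|T|)\le|B(T,k)|\le\beta n.
\end{equation}
We first show that the random graph has this property. The graph $G_n$ below is
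included for use in Section~\ref{Ssw}; for Theorem~\ref{Ttail} it has no edges.

\begin{lemma}\label{Lgrowth}
Suppose that $c>1$ and $1-e^{-c\beta}>\beta>0$. There is $K=K(c,\beta)$ such
that $G_n\cup\Gnc$ has $(\beta,K)$-growth with probability $1-O(1/n)$,
uniformly over deterministic graphs $G_n$ on $[n]$.
\end{lemma}

\begin{proof}
Choose $0<\eps\le1/2$ with $1-e^{-c\beta}\ge(1+2\eps)\beta$. Put
$\delta:=\eps^2/4$ and $K:=2/\delta$, so that $1/K\le\eps$.

Fix a nonempty set $T$, and let $\xi_{i,w}$, for $i,w\in[n]$, be independent
Bernoulli variables with mean $c/n$. We generate $G_n\cup\Gnc$ during a
breadth-first search from $T$. At the start the vertices of $T$ are
\emph{found}, and form a queue. At step $i$ we remove the first vertex $v$ from
the queue, and for each $w$ not yet found we make $vw$ an edge of $\Gnc$ if and
only if $\xi_{i,w}=1$. Those $w$ that are adjacent to $v$ in $G_n\cup\Gnc$ are
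now found, and join the back of the queue. When the queue is empty we sample
the remaining pairs independently. No pair is examined twice, so the graph has
the correct distribution.

Fix also an integer $u$ with $1\le u\le\beta n$. If $|B(T,k)|=u$ for some $k$,
then the first $u$ steps remove exactly the vertices of $B(T,k)$, and the set
found by then is $B(T,k+1)$. Any $w$ with $\xi_{i,w}=1$ for some $i\le u$ is
found at step $i$ or earlier. Hence
\[
  |B(T,k+1)|\ge X_u:=|\{w\in[n]:\xi_{i,w}=1\text{ for some }i\le u\}|.
\]
Now $X_u\sim\Bin(n,1-(1-c/n)^u)$, and since $s\mapsto1-e^{-cs}$ is concave,
\[
  1-(1-c/n)^u\ge1-e^{-cu/n}\ge(1+2\eps)u/n.
\]
Thus $X_u$ stochastically dominates a binomial variable $X$ with mean
$\mu=(1+2\eps)u\le2u$. Chernoff's inequality
$\P(X\le\mu-a)\le e^{-a^2/(2\mu)}$ \cite[Theorem 2.1]{JLR}, with $a=\eps u$,
shows that $\P(X_u\le(1+\eps)u)\le e^{-\delta u}$.

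Finally we sum over $T$ and $u$. As $\binom nt\le(en/t)^t$ and $\delta K=2$,
the probability that $(\beta,K)$-growth fails is at most
\[
  \sum_{t=1}^n\binom nt\sum_{u\ge Kt\log(en/t)}e^{-\delta u}
  \le\frac1{1-e^{-\delta}}\sum_{t=1}^n\Bigl(\frac t{en}\Bigr)^t
  \le\frac1{1-e^{-\delta}}\sum_{t=1}^n\frac{te^{-t}}n,
\]
which is $O(1/n)$.
\end{proof}

The rest of the argument is deterministic.

\begin{lemma}\label{Ldet}
Let $G$ be a graph of order $n$ with $(\beta,K)$-growth, and let $H$ be a
component of $G$ with $v(H)\le2\beta n$. If $f$ is Lipschitz on $H$ and has
median $m$, then for all $x\ge0$,
\begin{equation}\label{det}
  |\{v:|f(v)-m|>x\}|\le7Kn\,e^{-x/(6K)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=\{v:f(v)>m+x\}$ and $r:=\lfloor x/3\rfloor$. It is enough to show that
\begin{equation}\label{oneside}
  |S|\le2Kn\,e^{-r/(2K)},
\end{equation}
because the same bound then applies to $-f$, while $r>x/3-1$ and $4e^{1/2}<7$.
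We may assume that $S$ is nonempty.

Let $T$ be a maximal subset of $S$ whose pairwise distances exceed $2r$. Put
\[
  t:=|T|,\qquad u:=|B(T,2r)|,\qquad y:=\log(en/t).
\]
By maximality $S\subseteq B(T,2r)$, so $|S|\le u$. The Lipschitz condition
gives $f>m$ throughout $B(T,3r)$, and therefore
\begin{equation}\label{half}
  |B(T,3r)|\le v(H)/2\le\beta n.
\end{equation}
The balls of radius $r$ around the individual vertices of $T$ are disjoint.
Each has more than $r$ vertices, since $H$ is connected and, by \eqref{half},
none of them is all of $H$. Hence $u>rt$.

If $u\ge Kty$, then by \eqref{half} condition \eqref{range} holds for all $k$
with $2r\le k<3r$, and so
\[
  u\le(1+1/K)^{-r}\,|B(T,3r)|\le n\,e^{-r/(2K)}.
\]
If instead $u<Kty$, then $y>r/K$ because $u>rt$. Using $t=ne^{1-y}$ and
$ey\le2e^{y/2}$, we get
\[
  u<Kn\,ye^{1-y}\le2Kn\,e^{-y/2}\le2Kn\,e^{-r/(2K)}.
\]
In both cases \eqref{oneside} holds.
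\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
Take $\beta:=2\gamma/3$. Then $1-e^{-c\beta}>\beta$ by strict concavity, and
\whp{} $\beta n\le v(H)\le2\beta n$ by \eqref{giant}. Let $K$ be given by
Lemma~\ref{Lgrowth}, let $C:=7K/\beta$, and choose $0<\theta\le1$ with
$C^\theta<2$. By the two lemmas, \whp{} for all $f$, $m$ and $x$ the proportion
of vertices of $H$ with $|f(v)-m|>x$ is at most
\begin{equation}\label{power}
  \min\{1,Ce^{-x/(6K)}\}\le\bigl(Ce^{-x/(6K)}\bigr)^\theta
  <2e^{-\theta x/(6K)}.
\end{equation}
This is \eqref{tail} with $c_1=\theta/(6K)$.
\end{proof}

\begin{remark}
We may decrease $c_1$ so that $c_1\le\log2$. Then \eqref{tail} implies the bound
$2e^{-c_1\sqrt x}\,v(H)$ of \cite[Theorem 3.1]{AJM}, which is weaker for
$x\ge1$ and trivial for $x<1$.
\end{remark}

\begin{remark}\label{Rsharp}
Applied to the distance from a vertex, with $x=c_1^{-1}\log(2n)$, inequality
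\eqref{tail} shows that $\Hnc$ has diameter $O(\log n)$. If $c_1x$ could be
replaced by a function $g(x)$ with $g(x)/x\to\infty$, the diameter would in the
same way be $o(\log n)$, which is false; see~\cite{RW}. So the exponent has the
right order.
\end{remark}

\section{Small worlds over a connected graph}\label{Ssw}

Here we prove Theorem~\ref{Tsw}. In this section and the next it is convenient
to centre $f$ at a point other than a median, which does no harm.

\begin{remark}\label{Rcentre}
Suppose that $\P(|f-a|>x)\le Ce^{-\lambda x}$ for all $x\ge0$, where $a$ is
real, $C\ge1$ and $\lambda>0$. If $m$ is a median, then $\P(|f-a|>x)\ge1/2$ for
$x<|m-a|$, so $|m-a|\le\lambda^{-1}\log(2C)$. Hence
$\P(|f-m|>x)\le2C^2e^{-\lambda x}$. As in \eqref{power} and \eqref{var}, it
follows that $\P(|f-m|>x)<2e^{-\theta\lambda x}$ and
$\Var(f)\le4/(\theta\lambda)^2$, where $\theta>0$ depends only on $C$.
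\end{remark}

As in \cite[Section 6]{AJM} and \cite{KRS}, we merge nearby vertices until the
random edges become supercritical. Let $k:=\lceil6/c\rceil$ and let $n$ be
large.

\step1{Merging vertices.}
Take a maximal set of vertices whose pairwise distances in $G_n$ exceed $2k$,
and assign every vertex to a nearest member $z$ of this set. The class of $z$
contains the ball of radius $k$ around $z$ in $G_n$, so it has at least $k$
vertices, and it lies in the ball of radius $2k$. Splitting the classes
arbitrarily, we obtain a partition $V_1,\dots,V_N$ of $[n]$ with
$k\le|V_i|\le2k$, in which any two vertices of one part are within distance
$4k$ in $G_n$. Note that $kN\le n\le2kN$.

Identifying each $V_i$ to a single vertex $i$ turns $G_n$ into a connected
graph $\bar G$ on $[N]$. The pairs of parts are joined by edges of $\Gnc$
independently, each with probability at least
\[
  1-e^{-ck^2/n}\ge1-e^{-3/N}\ge2/N.
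\]
We may therefore couple so that the quotient of $G_n\cup\Gnc$ contains
$\bar R:=\bar G\cup G_{N,2/N}$. Since $1-e^{-1}>1/2$, Lemma~\ref{Lgrowth} shows
that \whp{} $\bar R$ has $(1/2,K)$-growth for an absolute constant $K$. Assume
that it does.

\step2{Returning to the original graph.}
Let $f$ be Lipschitz on $G_n\cup\Gnc$. Choose $z_i\in V_i$ and put
$g(i):=f(z_i)/(9k)$. If $ij$ is an edge of $\bar R$ then
$|f(z_i)-f(z_j)|\le8k+1$, so $g$ is Lipschitz on $\bar R$. Let $m'$ be a median
of $g$. If $v\in V_i$ and $|f(v)-9km'|>x$, then $|g(i)-m'|>x/(9k)-1$. We apply
Lemma~\ref{Ldet} with $G=H=\bar R$, noting that \eqref{det} is trivial for
negative $x$, and find that
\[
  |\{v:|f(v)-9km'|>x\}|
  \le2k\cdot7KN\,e^{1/6}e^{-x/(54Kk)}
  \le17Kn\,e^{-x/(54Kk)}.
\]
By Remark~\ref{Rcentre}, $f$ has an exponential tail about its median, and
$\Var(f)$ is at most an absolute constant times $k^2$. Since
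$k\le7\max\{1,1/c\}$, this proves Theorem~\ref{Tsw}. \qed

\section{Random edge-lengths}\label{Slengths}

We now prove Theorem~\ref{Tlengths}. Like \cite[Section 7]{AJM}, we start from
the giant component formed by the short edges. We then join each remaining
vertex to it by a shortest edge.

The edges of length at most $2$ form a copy of $G_{n,2/n}$. Condition on this
graph. Since $\gamma(2)>1/2$, we may assume that its largest component $H$ has
at least $n/2$ vertices and satisfies \eqref{tail} with $c_1=c_1(2)$. The edges
with exactly one end in $H$ now have independent lengths, uniform on
$\{3,\dots,n\}$.

For $v\notin V(H)$ choose a shortest edge from $v$ to $H$, breaking ties
independently and uniformly. Let $Y_v$ be its length and $\pi(v)$ its end in
$H$. For $v\in V(H)$ put $Y_v:=0$ and $\pi(v):=v$. The $Y_v$ are independent,
and
\[
  \P(Y_v>j+2)\le(e^{-j/n})^{n/2}=e^{-j/2},\qquad j=0,1,\dots.
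\]
Thus the variables $e^{Y_v/5}$ have bounded second moments, and Chebyshev's
inequality shows that \whp{}
\begin{equation}\label{lengths}
  \sum_{v}e^{Y_v/5}\le C_4n.
\end{equation}

For $w\in V(H)$ let $D_w$ count the vertices $v\notin V(H)$ with $\pi(v)=w$.
The $\pi(v)$ with $v\notin V(H)$ are independent and uniform on $V(H)$. Hence
$\sum_w\binom{D_w}2$ is a sum of at most $n^2/8$ pairwise independent
indicators, each of mean at most $2/n$. By Chebyshev's inequality it is \whp{}
at most $n/2$, and then $\sum_wD_w^2\le2n$. The Cauchy--Schwarz inequality now
gives
\begin{equation}\label{preimage}
  |\pi^{-1}(S)|\le|S|+\sqrt{2n|S|}\le3\sqrt{n|S|}
  \qquad\text{for all }S\subseteq V(H).
\end{equation}

Assume \eqref{lengths} and \eqref{preimage}. Let $f$ be Lipschitz for the
edge-lengths, let $a$ be a median of its restriction to $H$, and let
$S:=\{w\in V(H):|f(w)-a|>x/2\}$. As $f/2$ is Lipschitz on the graph $H$, we
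have $|S|\le2ne^{-c_1x/4}$. If $|f(v)-a|>x$, then $Y_v>x/2$ or $\pi(v)\in S$.
Consequently
\[
  |\{v:|f(v)-a|>x\}|\le C_4n\,e^{-x/10}+5n\,e^{-c_1x/8},
\]
and Remark~\ref{Rcentre} gives an exponential tail about the median, together
with Theorem~\ref{Tlengths}. \qed

\section{Open problems}\label{Sproblems}

Remark~\ref{Rsharp} settles the order of the exponent in \eqref{tail}, but not
the constant.

\begin{problem}
For fixed $c>1$, find the supremum of those $\lambda$ for which, for some $C$,
\whp{} every Lipschitz $f$ on $\Hnc$ with median $m$ satisfies
$\P(|f-m|>x)\le Ce^{-\lambda x}$ for all $x\ge0$.
\end{problem}

As $c$ decreases to $1$, our constant $K$ grows like $(c-1)^{-2}$. The argument
as it stands therefore does not match the lower bound of
\cite[Theorem 1.4]{AJM} in the barely supercritical range, and it leaves the
following gap from that paper open.

\begin{problem}
If $\eps\to0$ and $\eps^3n\to\infty$, is the spread of $H_{n,(1+\eps)/n}$
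\whp{} $O(\eps^{-2})$?
\end{problem}

\end{document}
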